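# Congruences between Unified Quantum Invariants of Different Lie Algebras

Claude

*Autonomous unpublished manuscript*

## Abstract

For every simple Lie algebra $\mathfrak g$, K. Habiro and T. Lê combined the quantum (WRT) invariants of an integral homology 3–sphere $M$ into one element $J^{\mathfrak g}_M$ of the Habiro ring. We show that these elements satisfy congruences when the Lie algebra varies. If $\bar{\mathfrak g}$ is obtained from a simply laced $\mathfrak g$ by folding along a diagram automorphism of prime order $p$, then $J^{\mathfrak g}_M-J^{\bar{\mathfrak g}}_M$ is divisible by $p$ in the Habiro ring. Every non–simply laced simple Lie algebra occurs as $\bar{\mathfrak g}$. Hence the quantum invariants at all roots of unity, and all coefficients of the Ohtsuki series, are congruent modulo $p$.

## Introduction

Following ideas of Witten, Reshetikhin and Turaev [RT] attached to a closed oriented 3–manifold a family of numbers indexed by roots of unity. For $\mathfrak{sl}_2$ and an integral homology 3–sphere, Habiro [H3] proved that these numbers are the values of a single element of
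$$\widehat{\mathbb Z[q]}=\varprojlim_n\ \mathbb Z[q]/\big((1-q)(1-q^2)\cdots(1-q^n)\big).$$
Beliakova, Bühler and Lê [BBL] and Bühler [Bü] extended this to rational homology 3–spheres. Habiro and Lê [HL] constructed the corresponding invariant $J^{\mathfrak g}_M$ of integral homology 3–spheres for every simple Lie algebra. Recent extensions of the $\mathfrak{sl}_2$ theory are due to Garoufalidis and Wheeler [GW] and to Solovyev [So].

These results compare different roots of unity for a fixed Lie algebra. Here we compare different Lie algebras. Our main result, Theorem 6, states that for every integral homology 3–sphere $M$,
$$J^{\mathfrak{sl}_{2n}}_M\equiv J^{\mathfrak{so}_{2n+1}}_M,\qquad J^{\mathfrak{so}_{2n+2}}_M\equiv J^{\mathfrak{sp}_{2n}}_M,\qquad J^{E_6}_M\equiv J^{F_4}_M\qquad \text{mod } 2\,\widehat{\mathbb Z[q]},$$
$$J^{\mathfrak{so}_8}_M\equiv J^{G_2}_M\qquad\text{mod } 3\,\widehat{\mathbb Z[q]}.$$

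The idea is that a sum with a symmetry of order $p$ is congruent to the sum of its fixed terms. It cannot be applied directly to the surgery formula. Divisibility by $p$ in the Habiro ring is decided at roots of unity whose order contains a high power of $p$, and there the Gauss sums in the denominator are not prime to $p$. We therefore first write $J^{\mathfrak g}_M$ as a series of traces without denominators.

The result is limited to integral homology 3–spheres. It also falls short of the central open problem on these invariants, whether $J^{\mathfrak{sl}_2}_M=1$ implies $M=S^3$, which we were not able to settle.

Several ingredients are due to others. Folding of quantum groups goes back to Lusztig [L2], and its form modulo $p$ to Shoji and Zhou [SZ]. It was used for link invariants by Bodish, Elias and Rose [BER]. Symmetries of order $p$ were used to compare different groups by Treumann and Venkatesh [TV]. Our series of traces is extracted from Kuperberg's invariant [Ku] by means of a theorem of Chang and Cui [CC]. It is modelled on the expansion of the Kashaev invariant by Huynh and Lê [HuL]. We also need that the Hennings and WRT invariants agree on integral homology 3–spheres, which for $\mathfrak{sl}_2$ is due to Chen, Kuppum and Srinivasan [CKS].

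### Plan of the paper

Section 1 introduces quantum Borel algebras and certain word maps on them. Section 2 expresses the WRT invariant as the trace of such a map. Section 3 contains the facts about cyclotomic completions that we need. In Section 4 the main theorem is deduced from two technical results, which are proven in Sections 5 and 6. The Hennings invariant is treated in the Appendix.

## 1 Quantum Borel algebras

Throughout, $R=\mathbb Z[q^{\pm1}]$.

### 1.1 An integral form

Let $Y$ be the root lattice of $\mathfrak g$, with simple roots $\alpha_i$ and positive roots $\Phi^+$, and let $2\rho$ be the sum of the positive roots. As in [HL], short roots satisfy $(\beta,\beta)=2$. Put $d_i=(\alpha_i,\alpha_i)/2$.

Orient the Dynkin diagram. Define a bilinear form on $Y$ by $\langle\alpha_i,\alpha_i\rangle=d_i$, by $\langle\alpha_i,\alpha_j\rangle=(\alpha_i,\alpha_j)$ if $i\to j$, and by $\langle\alpha_i,\alpha_j\rangle=0$ otherwise. Then
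$$\langle\mu,\nu\rangle+\langle\nu,\mu\rangle=(\mu,\nu),\qquad \langle\alpha_i,Y\rangle\subset d_i\mathbb Z,\qquad \langle Y,\alpha_i\rangle\subset d_i\mathbb Z.\tag{1}$$
The bicharacter $\chi(\mu,\nu)=q^{\langle\mu,\nu\rangle}$ defines a braiding on $Y$–graded modules.

Let $\mathbf f$ be Lusztig's divided power algebra, with generators $\theta_i^{(n)}$. We twist its product and coproduct so that its braiding is the transpose of $\chi$. Up to rescaling by powers of $q$, this is Ringel's generic Hall algebra [Ri]. It is free over $R$, with a PBW basis indexed by the multisets of positive roots. Automorphisms of the oriented diagram permute this basis in the evident way.

Let $B$ be the graded dual of $\mathbf f$. It is a braided Hopf algebra with braiding $\chi$. The PBW basis is orthogonal for Lusztig's pairing, and its norms involve only cyclotomic polynomials and powers of the parameter [L2, Chapter 38]. Hence, over $\mathbb Q(q)$ and over $\mathbb F_p(q)$, the algebra $B$ becomes the Nichols algebra of $\chi$ on generators $\theta_i$ of degree $\alpha_i$.

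We use the ordinary Hopf algebra $H=B\rtimes Y$. It has grouplike elements $K_\mu$ of degree $0$, and for homogeneous $x\in B$,
$$K_\mu x=\chi(\mu,|x|)\,xK_\mu,\qquad \Delta(x)=\sum x^{(1)}K_{|x^{(2)}|}\otimes x^{(2)}.$$
Put $a=K_{2\rho}$. Let $\alpha$ be the character of $H$ which vanishes in positive degree and satisfies $\alpha(K_\mu)=\chi(\mu,2\rho)$. A *winding automorphism* is a composition of the algebra automorphisms
$$x\mapsto\alpha^{\pm1}\rightharpoonup x=\sum x_{(1)}\alpha^{\pm1}(x_{(2)}),\qquad x\mapsto x\leftharpoonup\alpha^{\pm1}=\sum\alpha^{\pm1}(x_{(1)})x_{(2)}.$$

### 1.2 Specialization at a root of unity

Let $\zeta\in\mathbb C$ have order $N\ge12$. A subscript $\zeta$ denotes specialization at $q=\zeta$, over $\mathbb C$. For a root $\beta$, let $N_\beta$ be the order of $\zeta^{(\beta,\beta)/2}$. Let $Y^*\subset Y$ be spanned by the $N_{\alpha_i}\alpha_i$. By (1),
$$\langle Y^*,Y\rangle\subset N\mathbb Z,\qquad\langle Y,Y^*\rangle\subset N\mathbb Z.\tag{2}$$

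**Lemma 1.** *The algebra $H_\zeta$ contains a central Hopf subalgebra $\mathcal Z$, with augmentation ideal $\mathcal Z^+$, such that the following hold.*

(a) *$\mathcal Z$ is generated by the $K_\mu$ with $\mu\in Y^*$ and by finitely many homogeneous elements of positive degree. On $\mathcal Z$, the character $\alpha$ equals the counit.*

(b) *The quotient $\mathfrak b_\zeta=H_\zeta/\mathcal Z^+H_\zeta$ is finite–dimensional.*

(c) *If $N$ is prime to $6$, then $\mathfrak b_\zeta=\mathfrak B\rtimes(Y/NY)$, where $\mathfrak B$ is the Nichols algebra of $\chi$ at $\zeta$. Its top degree is $(N-1)2\rho$.*

*Proof.* Lusztig's quantum Frobenius map [L2, Section 35.1] is a graded surjection of braided Hopf algebras $\mathrm{Fr}:\mathbf f_\zeta\to\mathbf f^*$. Its target has degrees in $Y^*$ and Hilbert series $\prod_{\beta>0}(1-t^{N_\beta\beta})^{-1}$. Dually, we obtain a Hopf subalgebra $Z\subset B_\zeta$.

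By (2), the maps $(\mathrm{Fr}\otimes1)\Delta$ and $(\mathrm{Fr}\otimes1)\circ\mathrm{flip}\circ\Delta$ are algebra maps into the ordinary tensor product $\mathbf f^*\otimes\mathbf f_\zeta$. They agree on the divided powers, so they are equal. This means that $Z$ is central in $B_\zeta$.

Being a connected graded commutative Hopf algebra over $\mathbb C$, the algebra $Z$ is a polynomial ring. Its Hilbert series shows that it is finitely generated. Put $\mathcal Z=Z\rtimes Y^*$. Centrality in $H_\zeta$ and (a) now follow from (2).

A connected graded Hopf algebra is free over any graded Hopf subalgebra. Therefore $B_\zeta/Z^+B_\zeta$ has Hilbert series $\prod_{\beta>0}(1-t^{N_\beta\beta})/(1-t^\beta)$, which proves (b).

If $N$ is prime to $6$, the $\theta_i$ generate the small quantum algebra in $\mathbf f_\zeta$. This is a Nichols algebra of dimension $N^{|\Phi^+|}$ (see [L1]), and $\mathrm{Fr}$ restricts to its counit. So $B_\zeta/Z^+B_\zeta$ maps onto its dual $\mathfrak B$. Comparing dimensions gives (c). ∎

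### 1.3 Word maps

A *word* of size $n$ consists of the following data:

- a finite set $P$ of letters, with surjections $i,j:P\to\{1,\dots,n\}$ whose fibers are linearly ordered;
- for each $u\in P$, an integer $s_u$ and a winding automorphism $\psi_u$, specified by its exponents of $\alpha$;
- integers $l_1,\dots,l_n$.

These data do not involve $\mathfrak g$.

Define $F:H^{\otimes n}\to H^{\otimes P}$ by distributing the $k$th factor over $i^{-1}(k)$ with the iterated coproduct, and then applying $S^{s_u}\psi_u$ to the factor $u$. Here $S$ is the antipode. The map $F$ is an algebra homomorphism if the factors with $s_u$ odd carry the opposite product.

Define $m:H^{\otimes P}\to H^{\otimes n}$ by multiplying the factors in $j^{-1}(k)$ in their order, and then multiplying by $a^{l_k}$ on the right. The *word map* is $c=m\circ F$. It preserves the total degree in $Y$. The word is *balanced* if
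$$\sum_{i(u)=k,\ j(u)=k'}(-1)^{s_u}=0\qquad\text{for all }k,k'.$$

Suppose the word is balanced. Let $x\in H^{\otimes n}$ and $\mu\in Y^n$. In $c(xK_\mu)$, move all grouplike elements arising from $K_\mu$ to the right. They cancel, and we get a finite sum
$$c(xK_\mu)=\sum_t q^{L_t(\mu)}\,y_t.\tag{3}$$
The elements $y_t$ and the linear forms $L_t$ do not depend on $\mu$. By (2), each $L_t$ maps $(Y^*)^n$ into $N\mathbb Z$.

In particular, $c$ has finite rank on the part of $H^{\otimes n}$ of any given degree $\nu$. We denote its trace there by
$$T^{\mathfrak g}_\nu\in R.$$

## 2 Quantum (WRT) invariant as a trace

From now on, $M$ is an integral homology 3–sphere. Fix a prime $\ell>12$ exceeding three times the Coxeter number of $\mathfrak g$. We call a root of unity *good* if its order is a positive power of $\ell$. Fractional powers of a good root of unity are taken in the group it generates.

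For good $\zeta$, let $\tau^{\mathfrak g}_M(\zeta)$ be the projective WRT invariant, normalized to be $1$ on $S^3$. Let $\mathfrak u_\zeta$ be the small quantum group. It is a factorizable ribbon Hopf algebra.

**Proposition 2.** *For good $\zeta$, the Hennings invariant of $M$ associated with $\mathfrak u_\zeta$, normalized to be $1$ on $S^3$, equals $\tau^{\mathfrak g}_M(\zeta)$.*

The proof is in the Appendix.

### 2.1 Kuperberg's invariant

Let $A$ be a finite–dimensional Hopf algebra. In this subsection, $a\in A$ and $\alpha\in A^*$ denote its distinguished grouplike elements. Choose a left integral $\Lambda\in A$ and a right integral $\lambda\in A^*$ with $\lambda(\Lambda)=1$. Let $\phi$ be the Hopf automorphism $x\mapsto\alpha\rightharpoonup x\leftharpoonup\alpha^{-1}$.

We write $\doteq$ for equality up to a factor $\alpha(a)^k$, where $k$ is independent of $A$. One has $S^2\Lambda\doteq\Lambda\doteq\phi\Lambda$. Radford's formula [Ra] states that
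$$\operatorname{tr}f=\sum\lambda\big(S(\Lambda_{(2)})f(\Lambda_{(1)})\big)\qquad\text{for }f\in\operatorname{End}A.\tag{4}$$

Kuperberg [Ku] defines an invariant $K(M,b;A)$ of a framed manifold $(M,b)$. Up to $\doteq$, it is computed as follows from any Heegaard diagram with oriented and based circles.

1. Distribute $\alpha^{r_k}\rightharpoonup\Lambda$ over the crossings of the $k$th lower circle, using the iterated coproduct.
2. Apply $S^{s_u}\phi^{t_u}$ at each crossing $u$.
3. Multiply along the $k$th upper circle, multiply by $a^{l_k}$, and apply $\lambda$.

The integers $r_k,l_k,s_u,t_u$ depend only on the diagram and the framing, and $(-1)^{s_u}$ is the sign of the crossing.

Suppose the Drinfeld double $D(A)$ is ribbon, with ribbon structure given by square roots $a^{1/2}$ and $\alpha^{1/2}$. Chang and Cui [CC] construct from a surgery presentation of $M$ a framing $b$ and a 2–framing, and prove that $K(M,b;A)$ equals the 2–framed Hennings invariant of $D(A)$. The latter is the normalized Hennings invariant times a power of $\alpha^{1/2}(a^{1/2})$, with exponent independent of $A$. We fix orientation conventions so that this equality holds.

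### 2.2 The trace

**Proposition 3.** *There are a balanced word and an integer $\kappa$, depending only on $M$, such that for every $\mathfrak g$ and every good $\zeta$,*
$$\tau^{\mathfrak g}_M(\zeta)=\zeta^{\kappa\langle2\rho,2\rho\rangle/4}\ \operatorname{tr}\big(c\,\big|\,\mathfrak b_\zeta^{\otimes n}\big).$$

*Proof.* Take $A=\mathfrak b_\zeta$. By Lemma 1(c), the top degree of $\mathfrak B$ is congruent to $-2\rho$ modulo $NY$. So the distinguished grouplike elements are those of Section 1.1, up to inversions fixed by convention. Hence $\alpha(a)=\zeta^{\pm\langle2\rho,2\rho\rangle}$.

By (1), the bicharacter $\chi$ differs at $\zeta$ from $\zeta^{(\mu,\nu)/2}$ by an alternating bicharacter. Thus $A$ is a cocycle twist of the Borel part of $\mathfrak u_\zeta$. It follows that $D(A)$ is twist equivalent to the quasitriangular product $\mathfrak u_\zeta\otimes\mathbb C[Y/NY]$. Its ribbon structure is unique, since its dimension is odd.

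The invariant of the second factor depends only on the linking matrix, so it is $1$ on $M$. By [CC] and Proposition 2, it remains to write $K(M,b;A)$ as a trace, up to $\doteq$.

Since $H_1(M)=0$, handle slides produce a Heegaard diagram whose algebraic intersection matrix is minus the identity. For each $k$, choose a negative crossing $u_k$ of the $k$th lower circle with the $k$th upper circle. After an isotopy, every circle has further crossings. Choose the base points so that $u_k$ is last on its lower circle and first on its upper circle.

We have
$$\alpha^r\rightharpoonup\Lambda=\phi^r(\Lambda)\leftharpoonup\alpha^r\doteq\Lambda\leftharpoonup\alpha^r.$$
At $u_k$ one applies $S\gamma$, where $\gamma$ is a product of powers of $S^2$ and $\phi$. Since $\gamma\Lambda\doteq\Lambda$, splitting off the last crossing of the $k$th lower circle gives, up to $\doteq$, the tensor
$$\sum\big(\gamma^{-1}(\Lambda_{(1)})\leftharpoonup\alpha^{r_k}\big)\otimes S(\Lambda_{(2)}).$$

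Now apply (4) once for every $k$. We obtain $K(M,b;A)\doteq\operatorname{tr}c$, where the letters of the word are the crossings other than the $u_k$. Their signs add up to zero for every pair of circles, so the word is balanced. ∎

## 3 Cyclotomic completions

Let $\mathcal S=\{N\in\mathbb N\mid N\ge12\}$. Let $\mathbb Z[q]^{\mathcal S}$ be the inverse limit of the rings $\mathbb Z[q]/(f)$, where $f$ runs over the products of cyclotomic polynomials $\Phi_N$ with $N\in\mathcal S$. The Habiro ring maps to $\mathbb Z[q]^{\mathcal S}$, and $q$ is invertible in both rings.

Two integers are called adjacent if their ratio is a nonzero power of a prime. Any two elements of $\mathcal S$ are joined by a chain of adjacent elements through their product. Moreover, $\ell\in\mathcal S$ is adjacent to infinitely many powers of $\ell$. These are the hypotheses of [H1, Theorem 6.1], which gives the following.

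**Theorem 4** (Habiro). *An element of $\mathbb Z[q]^{\mathcal S}$ that vanishes at all good roots of unity is zero.*

**Lemma 5.** *Let $p$ be a prime and $f\in\widehat{\mathbb Z[q]}$. If $f(\zeta)\in p\,\mathbb Z[\zeta]$ for all $\zeta$ of order at least $12$, then $f\in p\,\widehat{\mathbb Z[q]}$.*

*Proof.* Let $N$ be prime to $p$. Modulo $p$, we have $\Phi_{Np^k}\equiv\Phi_N^{(p-1)p^{k-1}}$. So $f$ vanishes in $\mathbb F_p[q]/(\Phi_N^k)$ for every $k$.

For different such $N$, the polynomials $\Phi_N$ are coprime in $\mathbb F_p[q]$. The polynomial $D_n=(1-q)\cdots(1-q^n)$ divides a product of their powers. Hence the image of $f$ in $\mathbb Z[q]/(D_n)$ is divisible by $p$. These rings are torsion free, so the quotients by $p$ form a compatible system. ∎

## 4 Unified invariant

By [HL], there is $J^{\mathfrak g}_M\in\widehat{\mathbb Z[q]}$ with $J^{\mathfrak g}_M(1)=1$ whose values are the WRT invariants wherever these are defined. In particular, $J^{\mathfrak g}_M(\zeta)=\tau^{\mathfrak g}_M(\zeta)$ for good $\zeta$.

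Let $\mathfrak g$ be simply laced. Let $\sigma$ be an automorphism of its Dynkin diagram of prime order $p$, such that no edge joins two vertices in one orbit. For an orbit $\eta$, put $\bar\alpha_\eta=\sum_{i\in\eta}\alpha_i$. These vectors are the simple roots of a Lie algebra $\bar{\mathfrak g}$. Its root lattice is $Y^\sigma$, and its positive roots are the sums over the $\sigma$–orbits in $\Phi^+$. The possibilities are the following.

| $\mathfrak g$ | $A_{2n-1}$ | $D_{n+1}$ | $E_6$ | $D_4$ |
|---|---|---|---|---|
| $\bar{\mathfrak g}$ | $B_n$ | $C_n$ | $F_4$ | $G_2$ |
| $p$ | $2$ | $2$ | $2$ | $3$ |

**Theorem 6.** *For every integral homology 3–sphere $M$,*
$$J^{\mathfrak g}_M-J^{\bar{\mathfrak g}}_M\in p\,\widehat{\mathbb Z[q]}.$$

Evaluation and Taylor expansion give the following consequence.

**Corollary 7.** *For every root of unity $\zeta$, the Taylor series of $J^{\mathfrak g}_M$ and $J^{\bar{\mathfrak g}}_M$ in $\mathbb Z[\zeta][[q-\zeta]]$ are congruent modulo $p$. In particular, so are their Ohtsuki series, and so are the two WRT invariants at every root of unity where both are defined.*

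Choose a $\sigma$–invariant orientation of the diagram of $\mathfrak g$, and give the diagram of $\bar{\mathfrak g}$ the induced orientation. Then the forms $(\,,)$ and $\langle\,,\rangle$ of $\bar{\mathfrak g}$ are the restrictions of those of $\mathfrak g$. The two Lie algebras also have the same vector $2\rho$.

The proof of Theorem 6 rests on two results about an arbitrary balanced word. They are proven in Sections 5 and 6.

**Proposition 8.** *Let $\mathfrak g$ be any simple Lie algebra, and let $\zeta$ have order at least $12$. The order of vanishing of $T^{\mathfrak g}_\nu$ at $\zeta$ tends to infinity with the height of $\nu$. Moreover,*
$$\sum_\nu T^{\mathfrak g}_\nu(\zeta)=\operatorname{tr}\big(c\,\big|\,\mathfrak b_\zeta^{\otimes n}\big).$$

**Proposition 9.** *We have $T^{\mathfrak g}_{\sigma\nu}=T^{\mathfrak g}_\nu$. If $\nu\in Y^\sigma$, then $T^{\mathfrak g}_\nu\equiv T^{\bar{\mathfrak g}}_\nu$ modulo $pR$.*

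**Theorem 10.** *Take the word and the integer $\kappa$ of Proposition 3. For every simple Lie algebra $\mathfrak g$, the number $e=\kappa\langle2\rho,2\rho\rangle/4$ is an integer, and*
$$J^{\mathfrak g}_M=q^e\sum_\nu T^{\mathfrak g}_\nu\qquad\text{in }\mathbb Z[q]^{\mathcal S}.$$

*Proof.* By Proposition 8, each product of polynomials $\Phi_N$ with $N\in\mathcal S$ divides all but finitely many $T^{\mathfrak g}_\nu$. So the series converges to some $T\in\mathbb Z[q]^{\mathcal S}$. By Propositions 3 and 8,
$$J^{\mathfrak g}_M(\zeta)=\zeta^eT(\zeta)\qquad\text{for all good }\zeta.$$
Theorem 4 gives $(J^{\mathfrak g}_M)^4=q^{4e}T^4$.

Evaluate this identity at a root of unity $\xi$ of order $16$. The value $J^{\mathfrak g}_M(\xi)$ is congruent to $1$ modulo $1-\xi$, so it is nonzero. Thus $\xi^{4e}$ is a fourth power in $\mathbb Q(\xi)$. All roots of unity in this field are powers of $\xi$, so $e$ is an integer. A second application of Theorem 4 proves the formula. ∎

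*Proof of Theorem 6.* Apply Theorem 10 to $\mathfrak g$ and $\bar{\mathfrak g}$. The word and the exponent $e$ are the same for both. At a root of unity $\zeta$ of order at least $12$, both series are finite sums.

By Proposition 9, the degrees $\nu\notin Y^\sigma$ contribute in groups of $p$ equal terms. The remaining terms are congruent to those of $\bar{\mathfrak g}$. Hence $J^{\mathfrak g}_M(\zeta)-J^{\bar{\mathfrak g}}_M(\zeta)\in p\,\mathbb Z[\zeta]$, and Lemma 5 applies. ∎

## 5 Convergence of the series

This section proves Proposition 8. The word map induces a self–map of $(\operatorname{Spec}\mathcal Z)^n$, and balancedness makes its derivative at the identity vanish. We show that the resulting contraction persists when $q$ is deformed away from $\zeta$.

Put $q=\zeta+\varepsilon$ and $H_\varepsilon=H\otimes_R\mathbb C[[\varepsilon]]$. Let $E=H_\varepsilon^{\otimes n}$ and $E'=H_\varepsilon^{\otimes P}$, where the factors of $E'$ with $s_u$ odd carry the opposite product. Thus $F:E\to E'$ is an algebra map.

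Let $I\subset E$ and $I'\subset E'$ be the kernels of the maps onto $\mathfrak b_\zeta^{\otimes n}$ and $\mathfrak b_\zeta^{\otimes P}$. Each of these ideals is the sum of the corresponding kernels in the single factors. Therefore
$$m(I'^{\,r})\subset I^r\qquad\text{for all }r\ge0.\tag{5}$$

By a *lift* we mean an element $z\in H_\varepsilon$ which reduces to an element of $\mathcal Z^+$. Since $\mathcal Z$ is central, $\varepsilon^{-1}[z,\cdot\,]$ is a derivation of $H_\varepsilon$. Write $z_u\in E'$ for $z$ placed in the factor $u$. Let $\mathcal D\subset E'$ be the two–sided ideal generated by the differences $z_u-z_{u'}$, where $z$ is a lift and $j(u)=j(u')$.

**Lemma 11.** *We have $m(\mathcal D)\subset\varepsilon E$, and $m(\mathcal D^{2k})\subset\varepsilon^kE$ for all $k$.*

*Proof.* Let $\delta=z_u-z_{u'}$ be a generator. Then $m(\delta y)$ is the difference between inserting $z$ at two places in one product. This is a sum of terms in which one intermediate factor is replaced by its commutator with $z$. Hence
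$$m(\delta y)=\varepsilon\,m(\partial y)$$
for a derivation $\partial$ of $E'$.

Also, $\delta$ is central modulo $\varepsilon$. So $\mathcal D^r$ is spanned by $\varepsilon\mathcal D^{r-1}$ and by the elements $\delta y$ with $y\in\mathcal D^{r-1}$. For $r=1$, this proves the first claim.

For $r\ge2$, the Leibniz rule gives $\partial(\mathcal D^{r-1})\subset\mathcal D^{r-2}$. Thus $m(\mathcal D^r)\subset\varepsilon\,m(\mathcal D^{r-2})$, and the second claim follows by induction. ∎

**Lemma 12.** *For $r\ge3k$, we have $c(I^r)\subset I^{2r-6k}+\varepsilon^kE$. For all $r$, we have $c(I^r)\subset I^{2r}+\varepsilon E$.*

*Proof.* Modulo the square of the augmentation ideal, every element of $\mathcal Z^+$ is primitive, and $S$ acts on it by $-1$. By Lemma 1(a), winding automorphisms act trivially on $\mathcal Z$. Hence a lift $z$ in the $t$th factor of $E$ satisfies
$$F(z)\equiv\sum_{i(u)=t}(-1)^{s_u}z_u\pmod{I'^{\,2}+\varepsilon E'}.$$
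Since the word is balanced, this sum lies in $\mathcal D$. The ideal $I$ is generated by $\varepsilon$ and such lifts, so
$$F(I^r)\subset(\mathcal D+I'^{\,2}+\varepsilon E')^r.$$

Expand the right hand side. A product with at least $2k$ factors $\mathcal D$, or at least $k$ factors $\varepsilon E'$, is mapped by $m$ into $\varepsilon^kE$, by Lemma 11. Every other product lies in $I'^{\,2(r-3k)}$. Now (5) gives the first inclusion.

Modulo $\varepsilon$, the map $m$ kills every product other than $I'^{\,2r}$. This gives the second inclusion. ∎

Let $E_\nu$ be the part of $E$ of degree $\nu$, and let $s$ be the height of $\nu$.

**Lemma 13.** *There is an integer $D\ge1$, independent of $\nu$, such that*

(a) *$E_\nu\subset I^r$ whenever $s\ge2rD$;*

(b) *$c(E_\nu\cap I^{s+k})\subset\varepsilon^kE$ for all $k$.*

*Proof.* By Lemma 1, the ideal $I$ is generated by $\varepsilon$, by the $K_\mu-1$ with $\mu\in(Y^*)^n$, and by finitely many homogeneous lifts of positive height. Let $D$ bound their heights, as well as the heights occurring in the finite–dimensional algebra $E/I$.

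Then $I^t/I^{t+1}$ is spanned by elements of height at most $(2t+1)D$. So $E/I^r$ vanishes in heights at least $2rD$. This proves (a).

Let $\mathfrak n$ be the ideal of the group algebra $\mathbb C[[\varepsilon]][Y^n]$ generated by $\varepsilon$ and the above elements $K_\mu-1$. By (2), we have $\mathfrak nE=E\mathfrak n$. A product of degree $\nu$ contains at most $s$ generators of positive height. Hence $E_\nu\cap I^{s+k}\subset E\mathfrak n^k$.

For $\mu_1,\dots,\mu_h\in(Y^*)^n$, formula (3) gives
$$c\Big(x\prod_{v=1}^h(K_{\mu_v}-1)\Big)=\sum_t\prod_{v=1}^h\big(q^{L_t(\mu_v)}-1\big)\,y_t\in\varepsilon^hE.$$
Thus $c(E\mathfrak n^k)\subset\varepsilon^kE$, which proves (b). ∎

*Proof of Proposition 8.* Suppose $s\ge2D$. Put $r=\lfloor s/2D\rfloor$ and $k=\lfloor r/12\rfloor$. Then $E_\nu\subset I^r$ and $s+k\le(4D+1)r$.

For $r'\ge r$ we have $2r'-6k\ge\frac32r'$. By Lemma 12, modulo $\varepsilon^k$ each application of $c$ therefore multiplies the exponent of $I$ by at least $3/2$. Fix $w$ with $(3/2)^w\ge4D+1$. This number does not depend on $\nu$. All ideals involved are graded, so
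$$c^w(E_\nu)\subset(E_\nu\cap I^{s+k})+\varepsilon^kE_\nu.$$
By Lemma 13(b), we get $c^{w+1}(E_\nu)\subset\varepsilon^kE_\nu$.

Restrict $c$ to a free direct summand of $E_\nu$ of finite rank which contains $c(E_\nu)$. All eigenvalues of this restriction have $\varepsilon$–adic valuation at least $k/(w+1)$. So does their sum $T^{\mathfrak g}_\nu$. Since $k$ tends to infinity with $s$, the first claim follows.

Now reduce modulo $\varepsilon$. By the second inclusion of Lemma 12 and by Lemma 13(b), the map $c$ preserves the image of $E_\nu\cap I$ and is nilpotent on it. Hence $T^{\mathfrak g}_\nu(\zeta)$ is the trace of $c$ on the degree $\nu$ part of $E/I=\mathfrak b_\zeta^{\otimes n}$. Summing over $\nu$ proves the second claim. ∎

## 6 Folding

This section proves Proposition 9. The automorphism $\sigma$ acts on the Hopf algebra $H$ and fixes $a$ and $\alpha$. It therefore commutes with $c$, which gives $T^{\mathfrak g}_{\sigma\nu}=T^{\mathfrak g}_\nu$.

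The congruence may be checked in $\mathbb F_p(q)$. In the rest of the section, all modules are taken over this field.

Let $V$ be a vector space with a basis permuted by $\sigma$. Its Brauer quotient
$$\operatorname{Br}V=V^\sigma/(1+\sigma+\dots+\sigma^{p-1})V$$
has the fixed basis vectors as a basis. The natural map $\operatorname{Br}V\otimes\operatorname{Br}W\to\operatorname{Br}(V\otimes W)$ is therefore an isomorphism. If $f\in\operatorname{End}V$ has finite rank and commutes with $\sigma$, its diagonal entries are constant on orbits. Consequently,
$$\operatorname{tr}f=\operatorname{tr}(\operatorname{Br}f).\tag{6}$$

The dual PBW basis of $B$, multiplied by the $K_\mu$, is a basis of $H$ permuted by $\sigma$. Let $\bar B$ and $\bar H$ be the algebras of Section 1.1 for $\bar{\mathfrak g}$. The next lemma is a form of the theorem of Shoji and Zhou [SZ].

**Lemma 14.** *There is an isomorphism of graded Hopf algebras $\operatorname{Br}H\cong\bar H$ which respects $a$ and $\alpha$.*

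*Proof.* The space $\operatorname{Br}B$ is a $Y^\sigma$–graded braided Hopf algebra for the restriction of $\chi$. Its basis is indexed by the $\sigma$–invariant multisets of positive roots. These correspond to the multisets of positive roots of $\bar{\mathfrak g}$. So $\operatorname{Br}B$ and $\bar B$ have the same Hilbert series.

For an orbit $\eta$, the generators $\theta_i$ with $i\in\eta$ commute. Their product $\theta_\eta$ spans the part of $B$ of degree $\bar\alpha_\eta$, so it is nonzero in $\operatorname{Br}B$. We have
$$\Delta(\theta_\eta)=\sum_{\eta'\subset\eta}\theta_{\eta'}\otimes\theta_{\eta\setminus\eta'}.$$
The proper nonempty subsets of $\eta$ form free orbits. Hence $\theta_\eta$ is primitive in $\operatorname{Br}B$.

By the universal property of Nichols algebras, the subalgebra generated by the $\theta_\eta$ maps onto $\bar B$. Comparing Hilbert series, this subalgebra is all of $\operatorname{Br}B$, and the map is an isomorphism. Thus
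$$\operatorname{Br}H=\operatorname{Br}B\rtimes Y^\sigma\cong\bar H.$$
This isomorphism respects $a$ and $\alpha$, because $\mathfrak g$ and $\bar{\mathfrak g}$ have the same $2\rho$. ∎

The map $c$ is built from the Hopf operations, $a$ and $\alpha$. By Lemma 14, $\operatorname{Br}c$ is the map defined by the same word on $\bar H^{\otimes n}$. Applying (6) in degree $\nu\in Y^\sigma$ completes the proof of Proposition 9. ∎

## Appendix: Proof of Proposition 2

Let $\zeta$ be good, and let $U$ be Lusztig's quantum group at $\zeta$. Let $\mathcal O$ be the braided Hopf algebra of matrix coefficients of its finite–dimensional modules of type 1. We use the following standard facts.

**(A)** The matrix coefficients of the Frobenius pullbacks form a central Hopf subalgebra $\mathcal O_0\subset\mathcal O$. The braiding of $\mathcal O_0$ with any module is the flip. The quotient $\mathcal O/\mathcal O_0^+\mathcal O$ is the dual of $\mathfrak u_\zeta$ [DL].

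**(B)** Since $\mathfrak u_\zeta$ is factorizable, the Drinfeld map identifies this quotient with the transmutation of $\mathfrak u_\zeta$ [Mj]. We obtain a surjection of braided Hopf algebras $\pi:\mathcal O\to\mathfrak u_\zeta$, equivariant for the adjoint action of $U$.

**(C)** The invariants $\mathcal O^U$ are spanned by the quantum characters of the Weyl modules. Indeed, $\mathcal O$ has a filtration with one quotient $\Delta(\mu)^*\otimes\nabla(\mu)$ for each dominant weight $\mu$, where $\Delta(\mu)$ and $\nabla(\mu)$ are the Weyl and dual Weyl modules [APW]. Each quotient has one–dimensional invariants, and the characters are linearly independent.

By [Ma], the manifold $M$ is obtained by surgery on a boundary link with framings $f_1,\dots,f_k\in\{\pm1\}$. Present the underlying zero–framed link as the closure of a boundary bottom tangle $L$, with universal invariant $J_L\in\mathfrak u_\zeta^{\otimes k}$.

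Let $g$ be the total genus of its Seifert surfaces. By [H2, Section 9], there is a bottom tangle $L'$ with $2g$ components such that
$$J_L=\mathbf m\circ\Upsilon^{\otimes g}(J_{L'}).$$
Here $\mathbf m$ multiplies the factors belonging to each surface, and $\Upsilon$ is the commutator map of the braided Hopf algebra. The $R$–matrix intertwines the coproduct of all of $U$, so $J_{L'}$ is $U$–invariant.

The same commutator map is defined on $\mathcal O\otimes\mathcal O$. If one argument is multiplied by $z\in\mathcal O_0$, then by (A) its value is multiplied by $\sum z_{(1)}S(z_{(2)})$, which is the counit of $z$. Hence it factors through a $U$–linear map $\mathfrak u_\zeta\otimes\mathfrak u_\zeta\to\mathcal O$. It follows that
$$J_L=\pi^{\otimes k}(\tilde J)\qquad\text{for some }\tilde J\in(\mathcal O^{\otimes k})^U.$$

Let $\mathbf v$ be the central element giving the positive twist. Let $\lambda$ be the integral used in the Hennings invariant, and let $\omega$ be the quantum trace of the Kirby color. For $f=\pm1$, define functionals on $\mathcal O$ by
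$$h_f(x)=\frac{\lambda(\mathbf v^f\pi(x))}{\lambda(\mathbf v^f)},\qquad w_f(x)=\frac{\omega(\mathbf v^f\pi(x))}{\omega(\mathbf v^f)}.$$
The Hennings invariant of $M$ is $(\bigotimes h_{f_i})(\tilde J)$, and the WRT invariant is $(\bigotimes w_{f_i})(\tilde J)$.

Both $\lambda$ and $\omega$ allow the blowing down of an $f$–framed unknot. For $\lambda$, this says that $h_f$ evaluates a matrix coefficient on $\mathbf v^{-f}$. In particular, $h_f$ is $U$–invariant. The functional $w_f$ is $U$–invariant because it is built from quantum traces. Blowing down shows that $w_f$ also evaluates the quantum character of each Weyl module on $\mathbf v^{-f}$. By (C), the functionals $h_f$ and $w_f$ agree on $\mathcal O^U$.

If invariant functionals are applied to all factors of $\tilde J$ except one, the result lies in $\mathcal O^U$. We may therefore replace $h_{f_i}$ by $w_{f_i}$ for one index at a time without changing the value. ∎
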